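\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{-0.5em}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Supp}{Supp}
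\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\totdim}{totdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The pushforward formula for characteristic cycles\\ by a generic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The wild ramification of an \'etale sheaf on a smooth variety is measured by its characteristic cycle, which T.~Saito \cite{S1} constructed on the singular support of A.~Beilinson \cite{Be}. Saito conjectured in \cite[Conjecture 1]{S2} that this cycle commutes with proper pushforward. For a curve mapping to a point, this is the Grothendieck--Ogg--Shafarevich formula. T.~Abe proved the conjecture up to $p$-torsion in \cite{A1,A2}. The purpose of this paper is to give a short proof of Abe's theorem, which is the following (cf.\ \ref{final}).

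\begin{thm*}
Let $k$ be a perfect field of characteristic $p>0$, and let $\Lambda$ be a finite local ring in which $p$ is invertible. Let $h\colon X\to Y$ be a morphism of smooth separated equidimensional $k$-schemes of finite type, with associated correspondence
$T^*X\xleftarrow{g}T^*Y\times_YX\xrightarrow{h'}T^*Y$.
Let $\F\in D_{\mathrm{ctf}}(X,\Lambda)$, assume that $h$ is proper on $\Supp(\F)$, and put $h_\circ\Ss(\F):=h'(g^{-1}\Ss(\F))$. Then
\[
 \CC(\R h_*\F)=h'_*\,g^!\,\CC(\F)\qquad\text{in }\ \CH_{\dim Y}\bigl(h_\circ\Ss(\F)\bigr)[1/p].
\]
\end{thm*}

Saito had treated projective varieties when $Y$ is a point \cite{S1}, and more generally when $\dim h_\circ\Ss(\F)\leq\dim Y$ \cite{S3}. In those cases the formula is an equality of cycles. In general a rational equivalence must be produced. Abe obtains it by gluing local homotopies in an $\infty$-categorical enhancement of motivic homology, using a termination theorem for iterated deformations which is the subject of \cite{A2}. More recently Saito, Xiong and Yang \cite{SXY} used microlocalization to prove the image of the formula in \'etale cohomology, and the index formula for proper varieties. Their results do not give the equality in the Chow group.

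In our proof the rational equivalence comes from the commutativity of intersection with two divisors. Neither $\infty$-categories nor motives are used.

\subsection{}
As in \cite{A1}, we begin with Laumon's deformation $\F\otimes\cL(f/u)$, where $f$ is a function on $X$ and $\cL$ is the Artin--Schreier sheaf. Let $\Phi$ be its complex of nearby cycles at $u=0$. If $\dd f$ meets $\Ss(\F)$ in finitely many points, then $\Phi$ is concentrated at these points, and its ranks are the intersection numbers of $\dd f$ with $\CC(\F)$. The formation of $\Phi$ commutes with $\R h_*$. However, when $f=v\circ h$ comes from $Y$, the intersection may be infinite for every choice of $v$.

We show that, whatever the intersection is, $(\dd f)^!\CC(\F)$ equals the intersection of $\CC(\Phi)$ with the zero section. Theorem \ref{milnor} states this for families of functions. For generic $v$ the complex $\Phi$ lies over finitely many points of $Y$. The pushforward formula is thereby reduced to the index formula on the fibers of $h$.

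\subsection{}
To prove Theorem \ref{milnor}, we choose a second function $w$ and consider
\[
 \F\otimes\cL\Bigl(\frac{f}{st}+\frac{w}{s}\Bigr).
\]
If $s$ tends to $0$ first, we see the intersection of $\CC(\F)$ with the perturbed section $\dd(f+tw)$. If $t$ tends to $0$ first, we see $\Phi\otimes\cL(w/s)$, hence the intersection of $\CC(\Phi)$ with $\dd w$. The two iterated limits are rationally equivalent, provided that \emph{every} limit of the family with $s\to0$ has finite support.

The main new point is that this proviso holds as soon as $w$ is a generic polynomial of large degree (Proposition \ref{finite}). The proof is a comparison of fields of definition, and it takes the place of \cite{A2}. A global $w$ exists on an affine bundle over $X$, by Jouanolou's trick, so that nothing has to be glued.

\subsection{}
Several ideas are taken from Abe's work. Besides the use of Laumon's deformation, these are the stationary phase computation in Lemma \ref{phase} (cf.\ \cite[\S6]{A1}), the passage from families of punctual sheaves to relative cycles in the sense of \cite{SV} (cf.\ \cite[\S4]{A1}), and the use of a family of functions whose differentials sweep out the cotangent bundle (cf.\ \cite[\S3]{A1}, after Beilinson). We prove the versions that we need. Twists by powers of a function with exponent prime to $p$ are used in \cite{A2} to lower the dimension of supports. A generic perturbation followed by specialization is also used by Bao, Xiong and Yang \cite{BXY}, for a cohomological Milnor formula on quasi-affine varieties.

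We rely on the theory of Beilinson and Saito, including the index formula for $\PP^N$, on Laumon's local Fourier transform, and on nearby cycles over valuation rings as presented in \cite{HS}. We do not construct the characteristic cycles over general bases of \cite{A1}, and we do not remove the inversion of $p$.

\medskip
The results that we quote are collected in \S\ref{s1}. In \S\ref{s2} we prove the finiteness of supports, and in \S\ref{s3} we attach cycles to families of complexes with finite support. The Milnor formula in families is proved in \S\ref{s4}, and the theorem in \S\ref{s5}.

\subsection*{Notations and conventions}\mbox{}
\begin{itemize}
\item Replacing $\Lambda$ by its residue field, or by a finite extension of that field, changes neither $\Ss$ nor $\CC$ (cf.\ \cite{S2}), and commutes with $\R h_*$. Thus we assume that $\Lambda$ is a finite field with a non-trivial character $\mathbb{F}_p\to\Lambda^\times$. The Artin--Schreier sheaf of a function $f$ is denoted by $\cL(f)$.
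\item We put $D(X):=D^{\mathrm b}_{\mathrm c}(X,\Lambda)$, and $\chi$ denotes the Euler characteristic. Supports are closed by definition. Pullbacks along projections are often omitted from the notation.
\item The field $k$ is an arbitrary perfect field of characteristic $p$. Schemes are separated, and smooth schemes are equidimensional and of finite type. Geometric points have algebraically closed residue fields.
\item \emph{All cycles and Chow groups have coefficients in $\mathbb{Z}[1/p]$.} For a regular function $\varphi$ and an integral closed subscheme $R$, we put $\varphi\cdot[R]:=\dv_R(\varphi)$ if $\varphi|_R\neq0$, and $\varphi\cdot[R]:=0$ otherwise. This induces the Gysin map to the Chow group of $\{\varphi=0\}$ \cite[2.3, 2.6]{Fu}.
\end{itemize}

\section{Preliminary --- Characteristic cycles and nearby cycles}\label{s1}

\subsection{}\label{facts}
Let $X$ be smooth of dimension $n$ over $k$, and $\F\in D(X)$. The singular support $\Ss(\F)\subset T^*X$ is a closed conic subset of pure dimension $n$ lying over $\Supp(\F)$, and $\CC(\F)$ is an $n$-cycle on it. Both commute with extensions of perfect fields, and $\CC$ is additive in distinguished triangles. For $h$ as in the theorem we have $\Ss(\R h_*\F)\subset h_\circ\Ss(\F)$. With $0$ the zero section, we put
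\[
 \cc(\F):=0^!\,\CC(\F)\in\CH_0(\Supp(\F)).
\]
We use the following facts from \cite{Be,S1}.
\begin{itemize}
\item[(a)] Let $T$ be smooth, let $f$ be a function on $X\times T$, and let $\dd f\colon X\times T\to T^*X$ be its differential along $X$. Outside $(\dd f)^{-1}\Ss(\F)$, the map $(f,\mathrm{pr}_2)\colon X\times T\to\A^1\times T$ is universally locally acyclic relative to $\F$. Indeed, it forms there an $\Ss(\F)$-transversal pair with $\mathrm{pr}_1$.
\item[(b)] (Milnor formula.) Let $k=\overline k$, let $f$ be a function on $X$, and let $x$ be an isolated point of $(\dd f)^{-1}\Ss(\F)$. Then $(\CC(\F),\dd f)_x$ is the negative of the total dimension of the vanishing cycles of $(\F,f)$ at $x$.
\item[(c)] If $\epsilon\colon U\to X$ is smooth of relative dimension $r$, then $\Ss$ and $\CC$ of $\epsilon^*\F[r]$ are the pullbacks of those of $\F$ to the subbundle $T^*X\times_XU\subset T^*U$.
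\item[(d)] Let $k=\overline k$. If $\F$ has finite support, then $\cc(\F)=\sum_x\chi(\F_x)[x]$. If $X=\PP^N$, then $\deg\cc(\F)=\chi(X,\F)$ \cite[Theorem 7.13]{S1}.
\end{itemize}

\subsection{}\label{jou}
By an \emph{affine bundle} we mean a torsor under a vector bundle. Every smooth $k$-scheme $X$ admits an affine bundle $U\to X$ with $U$ affine (Jouanolou and Thomason \cite[Proposition 4.4]{W}). This applies because a regular separated scheme has an ample family of line bundles.

Pullback along an affine bundle is an isomorphism on Chow groups. So is a purely transcendental extension of the ground field and, since $p$ is inverted, a purely inseparable one.

\subsection{}\label{psi}
Let $Z\to S$ be of finite presentation. A complex $\G\in D(Z)$ is \emph{ULA over $S$} if, after any base change, each stalk $\G_x$ maps isomorphically to the cohomology of each Milnor fiber at $x$. It is equivalent to ask this for the Milnor tubes \cite[Theorem 1.6]{HS}. The property is preserved by base change, smooth pullback, proper pushforward, exterior products, and tensor product with locally constant sheaves.

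We call a valuation ring $O$ \emph{aic} if its fraction field is algebraically closed. We then denote by $L$, $\fm$, $\kappa$ its fraction field, maximal ideal and residue field.

\begin{thm*}[{\cite[Theorem 1.7, Proposition 1.8]{HS}}]
Let $O$ be an aic valuation ring over $\mathbb{F}_p$, and $Z$ an $O$-scheme of finite presentation. Every $\G\in D(Z_L)$ extends uniquely to a ULA complex over $O$. Moreover, a ULA complex over a filtered limit of affine schemes descends to a ULA complex over one of them.
\end{thm*}

We denote the special fiber of the extension by $\Psi_O(\G)\in D(Z_\kappa)$. Its stalks are
\begin{equation}\label{stalk}
 \Psi_O(\G)_x=\R\Gamma(Z_{(x)}\otimes_OL,\G).
\end{equation}
By uniqueness, $\Psi_O$ commutes with local injections $O\to O'$ of aic valuation rings, with smooth pullback, proper pushforward and exterior products, and with the twist by $\cL(\phi)$ for $\phi\in\Gamma(Z,\cO_Z)$.

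\subsection{}\label{phase}
The next lemma is the principle of stationary phase.

\begin{lem*}
Let $O\supset k$ be an aic valuation ring and $0\neq s\in\fm$. Let $U$ be a smooth $k$-scheme, and $\phi$ a function on $U_O$ with reduction $\overline\phi$. Let $x\in U(\kappa)$.
\begin{enumerate}
\item If $\F\in D(U)$ and $\dd\overline\phi(x)\notin\Ss(\F)$, then $\Psi_O(\F\otimes\cL(\phi/s))_x=0$.
\item Let $\F\in D(U)$. Assume that $k=\overline k$, that $\phi$ is defined over $k$, and that $x$ is an isolated point of $(\dd\phi)^{-1}\Ss(\F)$. Then $\chi\bigl(\Psi_O(\F\otimes\cL(\phi/s))_x\bigr)=(\CC(\F),\dd\phi)_x$.
\item Let $\epsilon\colon U\to X$ be a smooth morphism of smooth $k$-schemes, and $\G\in D(X_L)$. If $\dd\overline\phi(x)\notin T^*X\times_XU$, then $\Psi_O(\epsilon^*\G\otimes\cL(\phi/s))_x=0$.
\end{enumerate}
\end{lem*}

\begin{proof}
Let $z$ be the coordinate of $\A^1$. By \cite[Th\'eor\`eme 2.4.4]{KL}, the extension by zero of $\cL(z/s)$ across $s=0$ is ULA over the $s$-line. Hence $\Psi_O(\cL(z/s))=0$. In the situation of 3, the map $(\epsilon,\phi)\colon U_O\to(X\times\A^1)_O$ is smooth at $x$, and our complex is the pullback of $\G\boxtimes\cL(z/s)$. This proves 3.

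Put $y:=\overline\phi(x)$. Let $\phi_{(x)}\colon(U_O)_{(x)}\to(\A^1_O)_{(y)}$ be the map of strict localizations, and $\cM:=\R\phi_{(x)*}\F$. By \eqref{stalk} and the projection formula,
\begin{equation}\label{local}
 \Psi_O(\F\otimes\cL(\phi/s))_x\cong\R\Gamma\bigl((\A^1_O)_{(y)}\otimes_OL,\ \cM\otimes\cL(z/s)\bigr).
\end{equation}

Let us show 1. The function $\phi$ is an $O$-point of a finite dimensional space $T$ of functions on $U$. By \ref{facts}\,(a), $\F$ is ULA for $\phi\colon U_O\to\A^1_O$ near $x$. Thus $\cM$ is constant, and \eqref{local} vanishes because $\Psi_O(\cL(z/s))=0$.

Let us show 2. We may assume that $y=0$ and $L=\overline{k(s)}$. Near $x$, the map $\phi\colon U\to\A^1_k$ is universally locally acyclic relative to $\F$ away from $x$. Hence its nearby cycles are constructible and commute with base change \cite[Proposition 2.8]{S1}. So $\cM$ is the pullback of the complex $\cM':=\R\phi_{(x)*}\F$ on the trait $(\A^1_k)_{(0)}$. Let $\cM'_0$ and $\cM'_\eta$ be its special and generic fibers. The former contributes $\chi(\cM'_0)$ to the Euler characteristic of \eqref{local}. The latter contributes its local Fourier transform from $0$ to $\infty$, placed in degree $1$, and the rank of this transform is $\totdim\cM'_\eta$ \cite[2.4.2.2, 2.4.3\,(i)]{La}. (Laumon's coefficients are $\ell$-adic. The rank formula passes to $\Lambda$ by additivity, since modular representations of a finite group lift virtually to characteristic $0$ \cite[16.1]{Se}.) The total is $\chi(\cM'_0)-\totdim\cM'_\eta$, and we conclude by \ref{facts}\,(b).
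\end{proof}

\section{Generic polynomials}\label{s2}
The \emph{generic polynomial of degree $d$} on $\A^N$ is $w=\sum_{|I|\leq d}a_Iy^I$, where the $a_I$ are indeterminates. It is defined over $k(a)$. In this section we prove two finiteness properties of $w$, the first of which is the key to the paper.

\subsection{}\label{finite}
We emphasize that the valuation below is allowed to depend on the $a_I$.

\begin{prop*}
Let $X$ be a $k$-scheme of finite type and $y\colon X\to\A^N$ a morphism. Let $e\geq0$, and let $w$ be the generic polynomial of degree $d\geq pe+1$, viewed as a function on $X_{k(a)}$. Let $O$ be an aic valuation ring containing $k(a)$, and let $L_0\subset L$ be an extension of $k$ with $\trdeg_kL_0\leq e$. For $\G\in D(X_{L_0})$ and $0\neq s\in L_0\cap\fm$, put
\[
 \Phi:=\Psi_O(\G\otimes\cL(w/s)).
\]
Then $y(\Supp(\Phi))$ is finite.
\end{prop*}

\begin{proof}
Suppose not. Then some coordinate, say $y_1$, is non-constant on an irreducible component of $\Supp(\Phi)$. For $c=(c_0,\dots,c_e)$ put $P_c:=\sum_ic_iy_1^{pi+1}$. We will show that $\Phi$ is invariant under infinitely many twists $\cL(P_c)$, and derive a contradiction.

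Using the Gauss valuation, choose a local injection $O\to O'$ of aic valuation rings and $b=(b_0,\dots,b_e)\in O'^{\,e+1}$ whose residues $\overline b_i\in\kappa'$ are algebraically independent over $\kappa$. Then
\begin{equation}\label{twist}
 \Phi_{\kappa'}\otimes\cL(P_{\overline b})\cong\Psi_{O'}\bigl(\G\otimes\cL((w+sP_b)/s)\bigr).
\end{equation}
The polynomial $w+sP_b$ has degree $\leq d$. Let $a'_I$ be its coefficients. Let $L_1$ be the algebraic closure of $L_0(a')$ in the fraction field of $O'$, and let $\kappa_1\subset\kappa'$ be the residue field of $O'\cap L_1$. The complex to which $\Psi_{O'}$ is applied in \eqref{twist} is defined over $L_1$. Hence \eqref{twist} is defined over $\kappa_1$.

Since $s\in\fm$, the residue of $a'_I$ is $a_I$. Thus $\kappa_1\supset k(a)$. On the other hand,
\[
 \trdeg_k\kappa_1\leq\trdeg_kL_1\leq e+\trdeg_kk(a).
\]
So $\kappa_1$ has transcendence degree $\leq e$ over $k(a)$, and the compositum $\kappa\kappa_1$ has transcendence degree $\leq e$ over $\kappa$. Therefore one of the $e+1$ elements $\overline b_i$ is transcendental over $\kappa\kappa_1$, and $\overline b$ has infinitely many conjugates $\sigma\overline b$ under $\Aut(\kappa'/\kappa\kappa_1)$. Each $\sigma$ preserves the isomorphism classes of both $\Phi_{\kappa'}$ and $\Phi_{\kappa'}\otimes\cL(P_{\overline b})$. Taking $c=\sigma\overline b-\overline b$, we get infinitely many $c\in\kappa'^{\,e+1}$ such that
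\[
 \Phi_{\kappa'}\otimes\cL(P_c)\cong\Phi_{\kappa'}.
\]

Now take a component of $\Supp(\Phi_{\kappa'})$ on which $y_1$ is non-constant. Let $E$ be a finite extension of its function field over which the cohomology sheaves of $\Phi_{\kappa'}$ become constant. One of them is non-zero, so $\cL(P_c)$ is trivial over $E$ for all these $c$. A non-zero $P_c$ has degree prime to $p$. Hence the $P_c$ have distinct classes in $\mathrm{H}^1(\kappa'(y_1),\mathbb{Z}/p)$, and $E$ contains an infinite algebraic extension of $\kappa'(y_1)$. This is impossible, because $E$ is finitely generated over $\kappa'$.
\end{proof}

\subsection{}\label{bertini}
The second property is of Bertini type.

\begin{lem*}
Let $U\subset\A^N$ be a smooth closed subscheme of dimension $n$, and let $T$ be a $k$-scheme of finite type of dimension $\leq e$. Let $C\subset T^*U\times T$ be a closed subset whose fibers $C_t$ have dimension $\leq n$. If $w$ is the generic polynomial of degree $d\geq2e+1$, then $\{(x,t)\mid\dd w(x)\in C_t\}\subset(U\times T)_{k(a)}$ is quasi-finite over $T_{k(a)}$.
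\end{lem*}

\begin{proof}
Let $A$ be the space of polynomials of degree $\leq d$. Consider the tuples $(P,t,x_0,\dots,x_e)\in A\times T\times U^{e+1}$ such that the $x_j$ are distinct and $\dd P(x_j)\in C_t$ for all $j$. The differentials of $P$ at $e+1$ distinct points can be prescribed arbitrarily. So these tuples form a set of dimension at most
\[
 \dim T+(e+1)n+\bigl(\dim A-(e+1)n\bigr).
\]
Its generic fiber over $A$ therefore has dimension $\leq e$. If the set in the statement had an infinite geometric fiber, this generic fiber would have dimension $\geq e+1$.
\end{proof}

\section{Good models and cycles}\label{s3}
In this section $K$ is any field of characteristic $p$. We fix $K$-schemes of finite type $X$ and $B$, with $B$ integral, and a complex $\G\in D(X_{K(B)})$.

\subsection{}\label{good}
Let $L$ be an algebraic closure of $K(B)$. For a proper birational $B'\to B$, we denote by $B'^+$ the normalization of $B'$ in $L$.

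\begin{dfn*}
A \emph{good model} for $\G$ is a proper birational morphism $B'\to B$, with $B'$ integral and normal, such that $\G_L$ extends to a complex $\G^+$ on $X\times B'^+$ which is ULA over $B'^+$.
\end{dfn*}

The local rings of $B'^+$ are strictly henselian with fraction field $L$. So, by local acyclicity, a ULA extension over an open subset of $B'^+$ is necessarily $\R j_*\G_L$, where $j$ is the inclusion of the generic fiber. In particular $\G^+$ is unique. The following lemma is a form of Orgogozo's theorem \cite{Or}.

\begin{lem*}
A good model exists.
\end{lem*}

\begin{proof}
Let $O$ be a valuation ring of $L$ with a center on $B$. The ring $O\cap K(B)$ is the filtered union of the local rings of its centers on the various $B'$, and $O$ is a localization of its integral closure in $L$ \cite[VI, \S8.6]{Bo}. Hence $O$ is the filtered union of the local rings of its centers on the $B'^+$. By Theorem \ref{psi}, $\G_L$ has a ULA extension over an open neighborhood of the center of $O$ on some $B'^+$.

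The valuation rings centered in this neighborhood form an open subset of the Zariski--Riemann space of $L$ over $B$. This space is quasi-compact, so finitely many such subsets cover it. Let $B''$ be a normal model dominating the corresponding models. Then $\R j_*\G_L$ is ULA locally on $B''^+$, and $B''$ is good.
\end{proof}

\subsection{}\label{fiber}
For the rest of this section, assume that $B$ itself is a good model. The group $\Aut(L/K(B))$ preserves the isomorphism class of $\G^+$, by uniqueness. Since $B$ is normal, this group permutes transitively the lifts to $B^+$ of any geometric point $b\colon\Spec\Omega\to B$ \cite[V, \S2.3]{Bo}. Thus the fiber $\G_b\in D(X_\Omega)$ of $\G^+$ is well defined up to isomorphism. If $b$ lies over the generic point, $\G_b$ is the pullback of $\G$.

Let $O$ be an aic valuation ring. Any morphism $\Spec O\to B$ lifts to $B^+$. So, if $b_1$ and $b_0$ are its generic and closed points, we have
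\begin{equation}\label{spec}
 \G_{b_0}\cong\Psi_O(\G_{b_1}).
\end{equation}
Every specialization in $B$ is realized by such a morphism. We will use this freely, enlarging the fields of geometric points when necessary.

\subsection{}\label{mu}
Let $B_0\subset B$ be a closed subset such that $\G_b$ has finite support for every geometric point $b$ of $B_0$. Each point $z\in X\times B_0$ has a stalk, well defined up to isomorphism, and we denote its Euler characteristic by $\chi(z)$. Let $\Sigma\subset X\times B_0$ be the set of points with non-zero stalk. For an integral closed $R\subset B_0$, we put
\[
 \mu[R]:=\sum_z\frac{\chi(z)}{[K(z):K(R)]_{\mathrm{insep}}}\,\bigl[\,\overline{\{z\}}\,\bigr],
\]
where $z$ runs over the points of $\Sigma$ above the generic point of $R$. Equivalently, $\mu[R]$ is the cycle whose components dominate $R$ and whose fiber at a geometric generic point $b$ of $R$ is $\sum_x\chi((\G_b)_x)[x]$. We extend $\mu$ linearly.

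\begin{lem*}
The set $\Sigma$ is closed, and quasi-finite over $B_0$. For $\varphi\in K(R)^\times$, the cycle $\mu(\dv_R\varphi)$ is the divisor of $\varphi$ on the cycle $\mu[R]$. Consequently $\mu$ commutes with $\varphi\cdot$ for regular functions $\varphi$, and it induces $\CH_j(B_1)\to\CH_j(\Sigma\times_{B_0}B_1)$ for every closed $B_1\subset B_0$.
\end{lem*}

\begin{proof}
For $\Spec O\to B_0$ and $x_0\in X(\kappa)$, the formulas \eqref{spec} and \eqref{stalk} give
\begin{equation}\label{conserv}
 (\G_{b_0})_{x_0}\cong\bigoplus_x(\G_{b_1})_x,
\end{equation}
where $x$ runs over the points of $X(O)$ that reduce to $x_0$. Hence $\Sigma$ is stable under specialization. It is constructible, since $\G^+$ descends to a finite cover of $B$. So it is closed, and its fibers are finite by assumption.

The definition of $\mu$ makes sense for any scheme of finite type over $B_0$. It commutes with finite pushforward and with \'etale base change. To prove the identity we may therefore assume that $R$ is normal. We compare coefficients over a point of codimension one of $R$. We may replace $R$ by its strict henselization there, with closed point $r$, and assume that $\varphi$ is a uniformizer.

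Let $z_0\in\Sigma$ lie over $r$. If $z\in\Sigma$ lies over the generic point and specializes to $z_0$, its closure is local, finite and flat over $R$. So the order of $\varphi$ on this closure is $[K(z):K(R)]/[K(z_0):K(r)]$. The coefficient of $z_0$ in the divisor of $\varphi$ on $\mu[R]$ is thus
\[
 \frac{\sum_z\chi(z)\,[K(z):K(R)]_{\mathrm{sep}}}{[K(z_0):K(r)]}
 =\frac{\chi(z_0)}{[K(z_0):K(r)]},
\]
the equality being \eqref{conserv}. Since $K(r)$ is separably closed, this is the coefficient of $z_0$ in $\mu[r]$.
\end{proof}

\section{Milnor formula in families}\label{s4}
In this section we compute the intersection of $\CC(\F)$ with the differential of an arbitrary family of functions. No properness is involved.

\subsection{}\label{milnor}
Let $X$ be a smooth $k$-scheme, $\F\in D(X)$, and $V=\A^m$. Let $f$ be a function on $X\times V$, with differential $\dd f\colon X\times V\to T^*X$ along $X$. We put $Z:=(\dd f)^{-1}\Ss(\F)$.

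Let $\G:=\F\otimes\cL(f/u)$, a complex on $X$ over the function field of $V\times\A^1_u$, and let $\pi\colon B\to V\times\A^1_u$ be a good model for $\G$. Write $\dv_B(u)=\sum e_i[R_i]$ and $\partial B:=\bigcup R_i$. Let $k_i$ be an algebraic closure of $k(R_i)$, and let $\Phi_i\in D(X_{k_i})$ be the fiber of $\G$ at this point.

Let $S\subset X\times\partial B$ be the closure of the union of the images of the $\Supp(\Phi_i)$. The isomorphism class of $\Phi_i$ is Galois invariant, so the fiber of $S$ over $k_i$ is $\Supp(\Phi_i)$. By \eqref{spec}, $\Supp(\G_b)$ maps into $S$ for every geometric point $b$ of $\partial B$. By Lemma \ref{phase}.1, $\pi$ induces a proper map $S\to Z$.

\begin{thm*}
There exists $\gamma\in\CH_m(S)$ such that $\pi_*\gamma=(\dd f)^!\CC(\F)$ in $\CH_m(Z)$, and such that, for every $i$, the fiber of $\gamma$ over $k_i$ is $e_i\,\cc(\Phi_i)$ in $\CH_0(\Supp(\Phi_i))$.
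\end{thm*}

\begin{proof}
We proceed in five steps.

\medskip\noindent\textbf{Step 1)} We choose the auxiliary functions.

Take an affine bundle $\epsilon\colon U\to X$ of relative dimension $r$ and a closed immersion $U\subset\A^N$. For a complex $\cH$ on $X$, over any field, put $\widetilde\cH:=\epsilon^*\cH[r]$. Let $e:=m+N+2$, let $w$ be the generic polynomial of degree $pe+1$ on $\A^N$, and let $K:=k(a)$. Let $W\cong\A^N_K$ be the space of linear forms $\xi$ on $\A^N_K$. Products are taken over $k$, so that products with $W$ are $K$-schemes.

Consider the function $\phi:=w+\xi$ on $U\times W$. Its differential $\dd\phi\colon U\times W\to T^*U_K$ is an affine bundle. Put
\[
 Q:=(\dd\phi)^{-1}(T^*X\times_XU),
\]
and let $q\colon Q\to T^*X$ and $\rho\colon Q\to X$ be the natural maps. Then $Q\to X_K$ is a composite of affine bundles, of total relative dimension $N$. By \ref{jou},
\[
 \rho^*\colon\CH_j(S')\to\CH_{j+N}(Q\times_XS')
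\]
is an isomorphism for every $X$-scheme $S'$ of finite type. By \ref{facts}\,(c), we have $(\dd\phi)^*\CC(\widetilde\cH)=q^*\CC(\cH)$, and likewise for $\Ss$. Finally, we put
\[
 \theta:=\dd f+t\,q\colon Q\times V\times\A^1_t\to T^*X,\qquad\Theta:=\theta^{-1}\Ss(\F).
\]
The fiber of $\Theta$ at $t=0$ is $Q\times_XZ$.

\medskip\noindent\textbf{Step 2)} We construct the rational equivalence.

Let $B_1\subset B\times W\times\A^2_{s,t}$ be defined by $u=st$. It is integral of dimension $m+N+2$, and it is proper and birational over $V\times W\times\A^2_{s,t}$. Over its function field, consider the following complex on $U$:
\begin{equation}\label{K}
 \cK:=\widetilde\G\otimes\cL(\phi/s)=\widetilde\F\otimes\cL\bigl((f+t\phi)/u\bigr).
\end{equation}
Let $B'\to B_1$ be a good model for $\cK$, and $B'_0:=\{s=0\}\subset B'$.

The complex $\cK$ is the twist by $\cL(w/s)$ of a complex defined over $k(V)(\xi,s,t)$, and this field has transcendence degree $e$ over $k$. By \eqref{spec} and Proposition \ref{finite}, all fibers of $\cK$ over $B'_0$ have finite support. So the closed set $\Sigma$ and the map $\mu$ of \ref{mu} are defined over $B'_0$. Applying Lemma \ref{phase}.3 and Lemma \ref{phase}.1 to the second expression in \eqref{K}, we see that the proper map $\Sigma\to U\times W\times V\times\A^1_t$ has its image in $\Theta$.

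Note that the locus $s=t=0$ in $B_1$ is $\partial B\times W$. We define two cycles by proper pushforward:
\begin{align*}
 \alpha&:=\text{the image of }\mu(\dv s)\text{ on }\Theta,&&\dim\alpha=m+N+1,\\
 \beta&:=\text{the image of }\mu(s\cdot\dv t)\text{ on }Q\times\partial B,&&\dim\beta=m+N.
\end{align*}
By \cite[Theorem 2.4]{Fu}, the cycles $t\cdot\dv s$ and $s\cdot\dv t$ are rationally equivalent on $\{s=t=0\}\subset B'$. Lemma \ref{mu} then gives
\begin{equation}\label{commute}
 t\cdot\alpha=\pi_*\beta\qquad\text{in }\ \CH_{m+N}(Q\times_XZ).
\end{equation}

\medskip\noindent\textbf{Step 3)} We show that $t\cdot\alpha=\rho^*(\dd f)^!\CC(\F)$.

Let $T:=W\times V\times\mathbb{G}_{\mathrm m}$ be the locus $t\neq0$. Over $T$ the map $\theta$ is smooth, and
\[
 \theta^*\CC(\F)=(\dd(f+t\phi))^*\CC(\widetilde\F).
\]
The set $\Theta|_T$ is defined by the condition $\dd w\in\Ss(\widetilde\F)-\dd\xi-t^{-1}\dd f$. It is quasi-finite over $T$ by Lemma \ref{bertini}. Hence a cycle of dimension $\dim T$ on it is determined by its fiber at a geometric generic point of $T$.

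Over the generic point of $T$, the model $B'$ is the $s$-line, since it is proper and birational over that line. There $\dv s$ is the origin. So the geometric generic fiber of $\alpha$ is
\[
 \sum_x\chi\Bigl(\Psi_O\bigl(\widetilde\F\otimes\cL((f+t\phi)/u)\bigr)_x\Bigr)[x],
\]
where $O$ is an aic valuation ring over the origin of the $s$-line. By Lemma \ref{phase}.2, applied over $\overline{K(T)}$, this is also the fiber of $\theta^*\CC(\F)$.

Thus $\alpha-\theta^!\CC(\F)\in\CH_{m+N+1}(\Theta)$ vanishes over $T$. It is then represented by a cycle on $\{t=0\}$, which is killed by $t\cdot$. We get
\[
 t\cdot\alpha=t\cdot\theta^!\CC(\F)=(\theta|_{t=0})^!\CC(\F)=\rho^*(\dd f)^!\CC(\F).
\]

\medskip\noindent\textbf{Step 4)} We define $\gamma$.

The cycle $s\cdot\dv t$ is the sum of the cycles $\mathrm{ord}_E(t)\dv_E(s)$, where $E$ runs over the components of $\dv t$ on which $s\neq0$. Fix such an $E$ and a geometric point $b'$ of $E\cap B'_0$. Choose an aic valuation ring $O$ and a morphism $\Spec O\to E$ which sends the generic point to the generic point and the closed point to $b'$. Let $b$ be the image in $\partial B$ of the generic point of $\Spec O$.

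The function $\phi/s$ is regular over the generic point of $E$. By \eqref{spec} and the first expression in \eqref{K}, the fiber of $\cK$ there is $\widetilde{\G_b}\otimes\cL(\phi/s)$. Using \eqref{spec} once more, we get
\begin{equation}\label{iterate}
 \cK_{b'}\cong\Psi_O\bigl(\widetilde{\G_b}\otimes\cL(\phi/s)\bigr).
\end{equation}
Since $\Supp(\G_b)$ maps into the closed set $S$, so does $\Supp(\cK_{b'})$. Hence $\beta$ is a cycle on $Q\times_XS$, and we define $\gamma\in\CH_m(S)$ by $\rho^*\gamma=\beta$. By \eqref{commute} and Step 3, we have $\pi_*\gamma=(\dd f)^!\CC(\F)$.

\medskip\noindent\textbf{Step 5)} We compute the fiber of $\gamma$ over $k_i$.

Let $\beta_i$ be the fiber of $\beta$ at $\Spec k_i(a)\to(R_i)_K$. It is an $N$-cycle on $Q\otimes_Kk_i(a)$. We claim that
\begin{equation}\label{betai}
 \beta_i=e_i\,q^*\CC(\Phi_i).
\end{equation}
This will finish the proof. Indeed, in the Chow group of $T^*X$ restricted to $\Supp(\Phi_i)$, the class of $\CC(\Phi_i)$ is the pullback of $\cc(\Phi_i)$. So the right side of \eqref{betai} has class $e_i\,\rho^*\cc(\Phi_i)$, and $\rho^*$ is injective over $k_i$ as well.

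Suppose that the point $b'$ of Step 4 lies over the generic point of $R_i$. Then so does $b$. Hence $O$ contains $k_i$, and $\G_b$ is the pullback of $\Phi_i$. By \eqref{iterate} and Lemma \ref{phase}.1, applied over $k_i$, the cycle $\beta_i$ is supported on $q^{-1}\Ss(\Phi_i)$. This set is defined by $\dd w\in\Ss(\widetilde\Phi_i)-\dd\xi$, so it is quasi-finite over $W_{k_i(a)}$ by Lemma \ref{bertini}. It therefore suffices to check \eqref{betai} over the generic point $\lambda$ of $R_i\times W$.

The part of $\{t=0\}\subset B_1$ over $\lambda$ is the $s$-line $\A^1_\lambda$. At its generic point, $B_1$ coincides with the normal scheme $B\times W\times\mathbb{G}_{\mathrm m}$. So $B'\to B_1$ is an isomorphism at this point, which defines a component $E_i$ with $\mathrm{ord}_{E_i}(t)=\mathrm{ord}_{R_i}(u)=e_i$. The fiber of $E_i$ over $\lambda$ is proper and birational over $\A^1_\lambda$, hence equal to it.

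Any other component $E$ of Step 4 has either empty fiber over $\lambda$, or a fiber mapping to a single closed point of $\A^1_\lambda\setminus\{0\}$. In both cases $\dv_E(s)$ has no point over $\lambda$. Thus the part of $s\cdot\dv t$ over $\lambda$ is $e_i$ times the origin of $\A^1_\lambda$. By \eqref{iterate}, the geometric fiber of $\beta_i$ over $\lambda$ is
\[
 e_i\sum_x\chi\Bigl(\Psi_O\bigl(\widetilde\Phi_i\otimes\cL(\phi/s)\bigr)_x\Bigr)[x].
\]
By Lemma \ref{phase}.2, applied over $\overline{K(\lambda)}$, this is the fiber of $e_i(\dd\phi)^*\CC(\widetilde\Phi_i)=e_i\,q^*\CC(\Phi_i)$. This proves \eqref{betai}.
\end{proof}

\section{Pushforward formula}\label{s5}
We first reduce the theorem to the index formula on the fibers of $h$. We then use the same reduction to extend the index formula from $\PP^N$ to all proper supports.

\subsection{}\label{reduce}
Let $\mathrm P$ be one of the properties ``finite'', ``projective'', ``proper''. We consider the following two assertions.
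\begin{description}
\item[$\mathrm{Ind}(\mathrm P)$:] If $X$ is smooth over an algebraically closed field of characteristic $p$, and the reduced support of $\cH\in D(X)$ has property $\mathrm P$, then $\deg\cc(\cH)=\chi(X,\cH)$.
\item[$\mathrm{Push}(\mathrm P)$:] The theorem of the introduction holds whenever the reduced geometric fibers of $\Supp(\F)\to Y$ have property $\mathrm P$.
\end{description}

\begin{prop*}
$\mathrm{Ind}(\mathrm P)$ implies $\mathrm{Push}(\mathrm P)$.
\end{prop*}

\begin{proof}
Put $C:=h_\circ\Ss(\F)$. We first reduce to the case where $Y$ is affine. Let $Y_1\to Y$ be an affine bundle of relative dimension $r$ with $Y_1$ affine. Put $X_1:=X\times_YY_1$, and let $\F_1$ be the pullback of $\F[r]$. The inverse image of the subbundle $T^*X\times_XX_1\subset T^*X_1$ in $T^*Y_1\times_{Y_1}X_1$ is the subbundle $T^*Y\times_YX_1$, and both have codimension $r$. By \ref{facts}\,(c) and \cite[Theorem 6.2]{Fu}, the two sides of the formula for $\F_1$ are therefore the pullbacks to $C\times_YY_1$ of those for $\F$. This pullback is injective by \ref{jou}, and the geometric fibers of the support are unchanged.

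So let $Y\subset\A^m$ be closed, and let $V\cong\A^m$ be the space of linear forms $\xi$ on $\A^m$. Let $w$ be the generic polynomial of degree $p(m+1)+1$ on $\A^m$. By \ref{jou}, we may extend scalars to the perfect closure of $k(a)$. Put $v:=w+\xi$ on $Y\times V$, and $f:=v\circ h$ on $X\times V$.

The map $\dd v\colon Y\times V\to T^*Y$ is an affine bundle. The map $\dd f$ is the base change of $\dd v$ to $T^*Y\times_YX$, followed by $g$. Pulling back the formula by $\dd v$, we see that it is equivalent to
\begin{equation}\label{goal}
 h_*(\dd f)^!\CC(\F)=(\dd v)^!\CC(\R h_*\F)\qquad\text{in }\ \CH_m\bigl((\dd v)^{-1}C\bigr).
\end{equation}

Let $\pi\colon B\to V\times\A^1_u$ be a good model for $\F\otimes\cL(f/u)$, and use the notation of \ref{milnor}. Since $h$ is proper on $\Supp(\F)$, the same $B$ is a good model for $\R h_*\F\otimes\cL(v/u)$, whose fiber over $k_i$ is $\R h_*\Phi_i$. Applying Theorem \ref{milnor} on $X$ and on $Y$, we obtain $\gamma_X\in\CH_m(S)$ and $\gamma_Y\in\CH_m(h(S))$. The two sides of \eqref{goal} are $\pi_*h_*\gamma_X$ and $\pi_*\gamma_Y$. Hence it suffices to show that $h_*\gamma_X=\gamma_Y$ in $\CH_m(h(S))$.

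By \eqref{spec}, $\Phi_i$ is of the form $\Psi_O\bigl((\F\otimes\cL(\xi\circ h/u))\otimes\cL(w\circ h/u)\bigr)$. The first factor is defined over $k(\xi,u)$, which has transcendence degree $m+1$ over the original field $k$. So $h(\Supp(\Phi_i))$ is finite by Proposition \ref{finite}. It follows that each irreducible component of $h(S)$ has dimension $m$ and is generically finite over some $R_i$. Thus $\CH_m(h(S))$ is a group of cycles, and an element of it is determined by its fibers over the $k_i$.

Write $\Phi_i=\bigoplus_y\Phi_{i,y}$, where $\Phi_{i,y}$ is supported over the point $y\in Y(k_i)$. By Theorem \ref{milnor}, \ref{facts}\,(d) and proper base change, the fibers of $h_*\gamma_X$ and of $\gamma_Y$ over $k_i$ are respectively
\[
 e_i\sum_y\deg\cc(\Phi_{i,y})\,[y]\qquad\text{and}\qquad e_i\sum_y\chi(X_{k_i},\Phi_{i,y})\,[y].
\]
The support of $\Phi_{i,y}$ is closed in a geometric fiber of $\Supp(\F)\to Y$. So the two cycles agree by $\mathrm{Ind}(\mathrm P)$.
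\end{proof}

\subsection{Proof of the theorem}\label{final}\mbox{}\\
By Proposition \ref{reduce}, it remains to prove $\mathrm{Ind}(\text{proper})$. We work over an algebraically closed field. For a complex $\cH$ with proper support on a smooth scheme $X$, put
\[
 \delta(\cH):=\deg\cc(\cH)-\chi(X,\cH).
\]
This number is additive in distinguished triangles. If the theorem holds for $(h,\cH)$, then intersecting with the zero section gives $h_*\cc(\cH)=\cc(\R h_*\cH)$, and hence $\delta(\cH)=\delta(\R h_*\cH)$. Let $Z$ be the reduced support of $\cH$.

If $Z$ is finite, then $\delta(\cH)=0$ by \ref{facts}\,(d). Therefore $\mathrm{Push}(\text{finite})$ holds.

If $Z$ is projective, embed it in $\PP^N$. Let $\cH'$ be the direct image of $\cH|_Z$ under the diagonal embedding $Z\to X\times\PP^N$. Applying $\mathrm{Push}(\text{finite})$ to the two projections, we get
\[
 \delta(\cH)=\delta(\cH')=\delta(\R\,\mathrm{pr}_{2*}\cH'),
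\]
which is $0$ by the index formula for $\PP^N$. Therefore $\mathrm{Ind}(\text{projective})$ and $\mathrm{Push}(\text{projective})$ hold.

For a general proper $Z$, we use induction on $\dim Z$. By Chow's lemma there is a projective scheme $Z'\subset\PP^N$ and a morphism $Z'\to Z$ which is an isomorphism over a dense open subset. Embed $Z'$ in $X\times\PP^N$, and let $\cH'$ be the direct image of $\cH|_{Z'}$. The cone of $\cH\to\R\,\mathrm{pr}_{1*}\cH'$ has support of smaller dimension. By the induction hypothesis, $\mathrm{Push}(\text{projective})$ and $\mathrm{Ind}(\text{projective})$, in this order, we obtain
\[
 \delta(\cH)=\delta(\R\,\mathrm{pr}_{1*}\cH')=\delta(\cH')=0.
\]
This proves $\mathrm{Ind}(\text{proper})$, and the theorem follows. \qed

\end{document}
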